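# Sakurai's twisted splitting theorem by denting the boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Sakurai's splitting theorem for weighted manifolds with possibly noncompact boundary. We push a small disc of the boundary inwards and look at the ray that leaves the dent. The only curvature computation is the first variation of mean curvature. The proof uses no Busemann function, Laplacian comparison theorem, maximum principle for nonsmooth functions, or theory of the cut locus. The same argument proves Sakurai's inscribed radius rigidity theorem.

## 1. Introduction

Let $(M,g)$ be a connected complete Riemannian manifold with boundary, of dimension $n\ge2$, and let $f\in C^\infty(M)$. Put
$$m=n-1,\qquad \phi=f/m,\qquad \rho=d(\cdot,\partial M),\qquad \operatorname{Ric}^N_f=\operatorname{Ric}+\operatorname{Hess}f-\frac{df\otimes df}{N-n}.$$
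For a hypersurface with unit normal $u$, let $S=-\nabla u$ be its shape operator and $H=\operatorname{tr}S$ its mean curvature. On $\partial M$ we take the inner normal. We write $h$ for the induced metric and $\gamma_z$ for the inner normal geodesic from $z\in\partial M$.

Throughout, we assume that for some $\kappa,\lambda\in\mathbb R$ and $N\in(-\infty,1]$,
$$\operatorname{Ric}^N_f\ge m\kappa e^{-4\phi}g\quad\text{on }M,\qquad H+uf\ge m\lambda e^{-2\phi}\quad\text{on }\partial M.\tag{1}$$

The following is the main splitting theorem of [S, Theorem 1.1].

**Theorem A.** *Assume (1) with $\kappa\le0$ and $\lambda=\sqrt{|\kappa|}$, and let $f$ be bounded above. Suppose that for some $z\in\partial M$ we have $\rho(\gamma_z(t))=t$ for all $t\ge0$. Then $(t,z)\mapsto\gamma_z(t)$ is an isometry from*
$$\bigl([0,\infty)\times\partial M,\ dt^2+F(t,z)^2h\bigr)$$
*onto $M$, where*
$$F(t,z)=\exp\Bigl(\phi(\gamma_z(t))-\phi(z)-\lambda\int_0^te^{-2\phi(\gamma_z(\xi))}\,d\xi\Bigr).$$
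*If $N<1$, then $f\circ\gamma_z$ is constant for every $z\in\partial M$.*

In the notation of [S], the last hypothesis reads $\tau(z)=\infty$, and $F(t,z)=F_{\kappa,\lambda,z}(t)$.

### Previous results and proofs

For $f=0$ and compact boundary, the theorem is due to Kasue [K]; see also Croke–Kleiner [CK]. Sakurai treated noncompact boundary in [S1], weighted cases including $\kappa=0$ in [S2, S3], and Theorem A in [S]. Kuwae and Sakurai [KS] extended it to a larger family of curvature conditions by the same method.

The proof in [S, KS] shows that $\rho$ agrees with a Busemann function. It needs five ingredients:

1. a weighted Riccati inequality, the resulting Laplacian comparison for $\rho$, and an analysis of its equality case by Jacobi fields;
2. the Wylie–Yeroshkin Laplacian comparison for the distance from a point [WY];
3. two lemmas from [S1] on Busemann functions and asymptotes, one of which keeps asymptotes away from the boundary;
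4. Calabi's strong maximum principle for functions that are subharmonic in the support sense [C];
5. the theory of the cut locus of $\partial M$ from [S1], including continuity of the cut distance.

The recent splitting arguments of [HW2, SWZ], for spectral Ricci bounds, also use Busemann functions. In that setting there is a second approach, due to Hong–Wang [HW1] and Antonelli–Li–Sweeney [ALS]. It combines the second variation of a weighted length with perturbations of that length functional. Those results have different curvature hypotheses and do not contain Theorem A.

### What is new

The contribution of this note is the proof. Of the five ingredients it keeps only the Riccati inequality, which is derived below. That inequality shows that a distance-realizing ray cannot leave a hypersurface at a point where the mean curvature bound in (1) is strict.

If some boundary points emit rays and nearby ones do not, we dent the boundary so that the bound becomes strict over the emitting points. The triangle inequality forces a ray to leave the dent. As the dent flattens, this ray must start closer and closer to an emitting point, which is a contradiction. Every function that we differentiate is smooth, and one variation formula handles both the dent and the Riccati inequality.

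Sections 2 and 3 contain the complete proof and cite only textbook facts. Section 4, which is not needed for Theorem A, applies the same dent to [S, Theorem 1.2].

Several ideas are borrowed. The normalized mean curvature and the weighted arclength come from [W, WY] and are used in [S]. The profile of the dent is Hopf's exponential barrier, familiar from the proof of the maximum principle; compare [EH] and, for hypersurfaces, [E]. The strategy of perturbing, minimizing again and passing to a limit goes back to Anderson–Rodríguez [AR] and Liu [L], and was applied to geodesics in [HW1, ALS]. Here we move the boundary and leave the metric and the weight unchanged.

## 2. One variation formula

Let $A\supset\partial M$ be closed. An *$A$-ray* is a $1$-Lipschitz curve $\sigma:[0,\infty)\to M$ with $d(\sigma(t),A)=t$ for all $t$. Such a curve is minimizing, has unit speed, and lies in the interior of $M$ for $t>0$. Hence it is a geodesic.

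We say that $\sigma$ *leaves the hypersurface* $\Sigma$ in either of two cases:

- $A=\Sigma=\partial M$;
- $\sigma(0)$ is an interior point of $M$ near which $A$ is one closed side of a smooth hypersurface $\Sigma$.

We use three standard facts.

**(F1)** Closed bounded subsets of $M$ are compact, and any two points are joined by a shortest path [BBI, §2.5]. By Arzelà–Ascoli, $1$-Lipschitz curves starting in a bounded set subconverge locally uniformly.

**(F2)** A shortest path from a hypersurface to a point is normal to the hypersurface and has no focal point before its endpoint (see [Sk]). Near a compact subset of $\partial M$, the map $(t,z)\mapsto\gamma_z(t)$ gives collar coordinates in which $\rho=t$. In particular, every $\partial M$-ray is some $\gamma_z$.

**(F3)** If a hypersurface $\Sigma$ moves with velocity $\psi u$, then its metric, normal and mean curvature vary by
$$\dot h=-2\psi\,h(S\cdot,\cdot),\qquad \dot u=-\nabla^\Sigma\psi,\qquad \dot H=\Delta_\Sigma\psi+\bigl(|S|^2+\operatorname{Ric}(u,u)\bigr)\psi,$$
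where $\Delta_\Sigma=\operatorname{div}_\Sigma\nabla^\Sigma$ (see [HP, §3], up to sign conventions).

For a hypersurface with unit normal $u$, define
$$q=e^{2\phi}\Bigl(\frac Hm+u\phi\Bigr).$$
The boundary condition in (1) says that $q\ge\lambda$ on $\partial M$. By (F3),
$$e^{-2\phi}\dot q=2\psi\,(u\phi)\Bigl(\frac Hm+u\phi\Bigr)+\frac{\dot H}m+\psi\operatorname{Hess}\phi(u,u)-\langle\nabla\phi,\nabla^\Sigma\psi\rangle .$$
Write $|S|^2=H^2/m+|S^\circ|^2$, where $S^\circ$ is the trace-free part, and complete the square. This gives
$$\dot q=L\psi:=\frac{e^{2\phi}}m\bigl(\Delta_\Sigma\psi-\langle\nabla f,\nabla^\Sigma\psi\rangle\bigr)+\Bigl(e^{-2\phi}q^2+\frac{e^{2\phi}}m\bigl(|S^\circ|^2+\operatorname{Ric}^1_f(u,u)\bigr)\Bigr)\psi.\tag{2}$$
Note also that
$$\operatorname{Ric}^1_f=\operatorname{Ric}^N_f+c_N\,df\otimes df,\qquad c_N=\frac{1-N}{m(n-N)}\ge0.$$

Now let $\sigma$ be an $A$-ray leaving $\Sigma$, and orient $\Sigma$ by $u=\sigma'(0)$. By (F2), the parallel hypersurfaces of $\Sigma$ are smooth along all of $\sigma$. Thus $q$ and $S$ are smooth along $\sigma$. Introduce the weighted arclength
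$$s(t)=\int_0^te^{-2\phi(\sigma(\xi))}\,d\xi.$$
Formula (2) with $\psi\equiv1$, together with (1), gives the Riccati inequality
$$\frac{dq}{ds}\ \ge\ q^2+\kappa+\frac{e^{4\phi}}m\bigl(|S^\circ|^2+c_N(uf)^2\bigr).\tag{3}$$

## 3. Proof of Theorem A

### Step 1. A single ray

**Lemma.** *Let $\sigma$ be an $A$-ray leaving $\Sigma$. Then $q\le\lambda$ at $\sigma(0)$. If equality holds, then $q=\lambda$, $S^\circ=0$ and $c_N(uf)^2=0$ along all of $\sigma$.*

*Proof.* Since $f$ is bounded above, $s$ ranges over all of $[0,\infty)$. Put $y=q-\lambda$ and suppose that $y(0)\ge0$. As $\kappa=-\lambda^2$, (3) gives $dy/ds\ge(y+2\lambda)y$. An integrating factor shows that $y\ge0$ throughout. Since $\lambda\ge0$, it follows that $dy/ds\ge y^2$.

If $y(s_0)>0$ for some $s_0$, then $y$ blows up no later than $s_0+1/y(s_0)$, which is impossible. So $y\equiv0$, and the last term of (3) vanishes. ∎

### Step 2. The dent

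Let $\Omega$ be the set of $z\in\partial M$ for which $\gamma_z$ is a $\partial M$-ray. It is nonempty by hypothesis. It is closed by (F1), since a limit of $\partial M$-rays is a $\partial M$-ray. We claim that it is open in $\partial M$.

Suppose not. Then there is a closed coordinate disc $D=\{|x|\le1\}\subset\partial M$ whose centre is not in $\Omega$ and whose interior contains a point $z_0\in\Omega$. On $D$ put
$$w=1-|x|^2,\qquad \psi=e^{aw}-1\qquad(a\ge1).$$
Then $\psi>0$ inside $D$ and $\psi=0$ on $\partial D$. For the operator $L$ of $\partial M$ we have
$$L\psi=e^{aw}\Bigl(\frac{e^{2\phi}}m\,a^2|\nabla w|^2+O(a)\Bigr)\tag{4}$$
uniformly on $D$ as $a\to\infty$. The gradient of $w$ vanishes only at the centre, which lies outside the compact set $D\cap\Omega$. So we can fix $a$ such that
$$L\psi>0\quad\text{on }D\cap\Omega.\tag{5}$$

For small $\varepsilon>0$, use the collar to define the closed set
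$$A_\varepsilon=\partial M\cup\{\gamma_z(t): z\in D,\ 0\le t\le\varepsilon\psi(z)\}.$$
Its frontier in the interior of $M$ is the smooth graph
$$\Sigma_\varepsilon=\{\gamma_z(\varepsilon\psi(z)):z\in\operatorname{int}D\}.$$
Orient this graph by the normal pointing out of $A_\varepsilon$, and let $q_\varepsilon(z)$ be its value of $q$ over $z$. This is a smooth function of $z$ and of the $2$-jet of $\varepsilon\psi$ at $z$. By (2) and Taylor's formula,
$$q_\varepsilon=q_0+\varepsilon L\psi+O(\varepsilon^2)\ \ge\ \lambda+\varepsilon L\psi-K\varepsilon^2\quad\text{on }D,\tag{6}$$
with a constant $K$ independent of $z$ and $\varepsilon$.

*A ray leaves the dent.* For large $T$, let $p_T$ be a point of $A_\varepsilon$ nearest to $\gamma_{z_0}(T)$. Since $\gamma_{z_0}(\varepsilon\psi(z_0))\in A_\varepsilon$,
$$T=\rho(\gamma_{z_0}(T))\le\rho(p_T)+d(p_T,\gamma_{z_0}(T))\le\rho(p_T)+T-\varepsilon\psi(z_0).\tag{7}$$
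So $p_T$ lies in the compact set $A_\varepsilon\cap\{\rho\ge\varepsilon\psi(z_0)\}$, which misses $\partial M$. As $T\to\infty$, shortest paths from $p_T$ to $\gamma_{z_0}(T)$ subconverge to an $A_\varepsilon$-ray $\sigma_\varepsilon$ starting in this set. This ray therefore leaves $\Sigma_\varepsilon$, over some point $z_\varepsilon\in D$. The Lemma gives $q_\varepsilon(z_\varepsilon)\le\lambda$, so by (6),
$$L\psi(z_\varepsilon)\le K\varepsilon.$$

*Flatten the dent.* We have $\rho(\sigma_\varepsilon(t))\ge d(\sigma_\varepsilon(t),A_\varepsilon)=t$. Hence, along a sequence $\varepsilon\to0$, the rays $\sigma_\varepsilon$ converge to a $\partial M$-ray starting at $z_*=\lim z_\varepsilon$. Then $z_*\in D\cap\Omega$ and $L\psi(z_*)\le0$, contradicting (5). So $\Omega$ is open.

### Step 3. The splitting

Define $\Phi:[0,\infty)\times\Omega\to M$ by $\Phi(t,z)=\gamma_z(t)$. By (F2) and Step 2, $\Phi$ is a local diffeomorphism, so its image is open.

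The image is also closed. Indeed, if $\Phi(t_j,z_j)\to p$, then $t_j\to\rho(p)$, so the $z_j$ are bounded and subconverge in $\Omega$. Since $M$ is connected, $\Phi$ is onto. In particular $\Omega=\partial M$.

Suppose that $\gamma_z(t)=\gamma_{z'}(t')$. Applying $\rho$ gives $t=t'$. If $z\ne z'$, then $t>0$, and $\gamma_{z'}|_{[0,t]}$ followed by $\gamma_z|_{[t,t+1]}$ is a shortest path with an interior corner. This is impossible, so $\Phi$ is a diffeomorphism.

By the Gauss lemma, $\Phi^*g=dt^2+h_t$. Since $q\ge\lambda$ on $\partial M$, the equality case of the Lemma applies to every $\gamma_z$. It gives
$$S=\frac Hm\operatorname{Id}=(\lambda e^{-2\phi}-\partial_t\phi)\operatorname{Id}=-(\partial_t\log F)\operatorname{Id}.$$
By (F3), $\partial_th_t=2(\partial_t\log F)h_t$. As $F(0,z)=1$, we obtain $h_t=F^2h$. If $N<1$, then $c_N>0$, and the Lemma gives $\partial_tf=0$. This proves Theorem A. ∎

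**Remark.** The upper bound on $f$ was used only in the first line of the proof of the Lemma. Theorem A therefore holds under the weaker assumption that $\int_0^\infty e^{-2\phi(\sigma(t))}dt=\infty$ for every unit-speed minimizing geodesic $\sigma:[0,\infty)\to M$. This is a completeness condition of the kind used in [W].

## 4. The same dent gives inscribed radius rigidity

Suppose now that $y^2+\kappa>0$ for all $y\ge\lambda$. This is the *ball-condition* of [S]. Choose an open interval $I\supset[\lambda,\infty)$ on which $y^2+\kappa>0$, and put
$$C(y)=\int_y^\infty\frac{d\xi}{\xi^2+\kappa}\qquad(y\in I).$$
Let $\operatorname{sn}_\kappa$ solve $\operatorname{sn}_\kappa''+\kappa\operatorname{sn}_\kappa=0$ with $\operatorname{sn}_\kappa(0)=0$ and $\operatorname{sn}_\kappa'(0)=1$. Then $y=(\operatorname{sn}_\kappa'/\operatorname{sn}_\kappa)(C(y))$. Thus $C(\lambda)$ is the radius $C_{\kappa,\lambda}$ of the model ball in [S]. Let $\tilde\rho$ be the distance from $\partial M$ in the metric $e^{-4\phi}g$.

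**Theorem B** ([S, Theorem 1.2]). *Assume (1) and the ball-condition. Then $\tilde\rho\le C(\lambda)$. If $\tilde\rho(o)=C(\lambda)$ at some point $o$, then $\exp_o$ maps the closed ball of radius $l=\rho(o)$ diffeomorphically onto $M$. In polar coordinates, $g=dr^2+G(r,v)^2g_{\mathbb S^{n-1}}$, where*
$$G(r,v)=e^{\phi(\exp_o rv)+\phi(o)}\operatorname{sn}_\kappa(s_v(r)),\qquad s_v(r)=\int_0^re^{-2\phi(\exp_o\xi v)}\,d\xi.$$
*If moreover $N<1$, then $f$ is constant and $M$ is a ball in a space form.*

*Proof.* **A single segment.** Consider a shortest path from $A$ to a point, leaving $\Sigma$ in the sense of Section 2. Let $\ell$ be its weighted length, and suppose that $q(0)\in I$. By (F2), inequality (3) holds for $0\le s<\ell$. So $q$ increases and $C(q(s))+s$ is nonincreasing. Since $C>0$,
$$\ell\le C(q(0)).\tag{8}$$
Equality forces $C(q(s))=\ell-s$, $S^\circ=0$ and $c_N(uf)^2=0$. Taking $A=\partial M$ in (8) gives $\tilde\rho\le C(\lambda)$.

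**The dent.** Suppose that $\tilde\rho(o)=C(\lambda)$. Let $\Omega$ now be the nonempty compact set of points of $\partial M$ that are $g$-nearest to $o$. If $\Omega$ is not open in $\partial M$, choose $D$, $z_0$, $\psi$ and $A_\varepsilon$ as in Step 2. Let $b$ be an upper bound for $e^{-2\phi}$ on a fixed compact collar over $D$. By (4), we can choose $a$ so that
$$L\psi>b(\lambda^2+\kappa)\psi\quad\text{on }D\cap\Omega.\tag{9}$$

For small $\varepsilon$, (7) with $T=l$ shows that a shortest path from $A_\varepsilon$ to $o$ leaves $\Sigma_\varepsilon$, over some $z_\varepsilon\in D$. Precede this path by the arc of $\gamma_{z_\varepsilon}$ inside the dent. By (8) and (6),
$$C(\lambda)=\tilde\rho(o)\le b\varepsilon\psi(z_\varepsilon)+C(q_\varepsilon(z_\varepsilon))\le C(\lambda)+\varepsilon\Bigl(b\psi-\frac{L\psi}{\lambda^2+\kappa}\Bigr)(z_\varepsilon)+O(\varepsilon^2).$$
Since $d(z_\varepsilon,o)\le l+O(\varepsilon)$, the points $z_\varepsilon$ subconverge to a point of $D\cap\Omega$. At that point (9) fails. Hence $\Omega$ is open.

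**The metric.** The map $z\mapsto v(z)=-\gamma_z'(l)$ is obtained by applying the geodesic flow to the unit normal field and reversing direction. It therefore embeds the closed $(n-1)$-manifold $\Omega$ in the connected unit sphere of $T_oM$, so it is a diffeomorphism onto that sphere.

We have $\exp_o(rv(z))=\gamma_z(l-r)$. By (F2) and the corner argument of Step 3, $\exp_o$ is an injective local diffeomorphism on the closed ball of radius $l$. Its image is open and compact, so it is all of $M$. Write $g=dr^2+k_r$ in polar coordinates.

Each $\gamma_z|_{[0,l]}$ has weighted length at least $\tilde\rho(o)=C(\lambda)\ge C(q(0))$. So equality holds in (8), which gives $S^\circ=0$ and $q=(\operatorname{sn}_\kappa'/\operatorname{sn}_\kappa)(s_v(r))$. Since $u=-\partial_r$, (F3) yields
$$\partial_rk_r=2(e^{-2\phi}q+\partial_r\phi)k_r=2(\partial_r\log G)k_r.$$
As $r\to0$, we have $G/r\to1$ and $k_r/r^2\to g_{\mathbb S^{n-1}}$. Hence $k_r=G^2g_{\mathbb S^{n-1}}$.

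If $N<1$, then $\partial_rf=0$, so $f\equiv f(o)$. In that case $G=\operatorname{sn}_{\kappa e^{-4\phi}}(r)$, and $M$ is a ball in the space form of curvature $\kappa e^{-4\phi}$. ∎
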